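\documentclass[conference,a4paper]{IEEEtran}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{dsfont}

\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\sloppy

\title{The Quantum R\'enyi Radius and Lov\'asz's Bound\\ without a Minimax Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dalai expressed the sphere-packing exponent of a classical-quantum channel through a R\'enyi information radius, whose limit at order zero contains Lov\'asz's bound on the capacity of a graph. We give a short proof of the radius formula from the arithmetic-geometric mean inequality, the spectral theorem and continuity. It needs no minimax theorem, no duality of Schatten norms and no derivative of a matrix function, and it exhibits the optimal center.
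\end{abstract}

\section{Introduction}

Two basic limits on coding over a noisy channel are the sphere-packing bound on the error exponent \cite{sgb} and Lov\'asz's bound on the zero-error capacity \cite{lovasz}. Dalai \cite{dalai-isit} found a common form for them. His main result, Theorem~\ref{th:radius} below, extends a formula of Csisz\'ar \cite{csiszar} to classical-quantum channels: the normalized Gallager function $E_0(\rho)/\rho$ is the radius of the set of output states in the R\'enyi divergence of order $1/(1+\rho)$. Lov\'asz's bound appears when $\rho\to\infty$.

We know of three routes to this formula. Dalai's writes a Schatten norm as a maximum over the dual unit ball and then applies a minimax theorem. A second combines the minimax argument of Mosonyi and Hiai \cite{mosonyi-hiai}, which rests on operator convexity, with the quantum form of Sibson's identity \cite{sibson,koenig-wehner}. A third combines the matrix H\"older inequality with Holevo's optimality condition \cite[Appendix]{holevo}, which is obtained by differentiating a trace function of non-commuting operators. Each route thus has a trace inequality for the easy half of the formula and a separate tool for the hard half.

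In this paper we show that the separate tool can be dropped. The easy half amounts to the non-negativity of the R\'enyi divergence. The hard half follows from the same inequality, applied to an optimal input distribution and its mixture with a single letter.

The mixing device is old. For the relative entropy it was used by Kemperman \cite{kemperman} and, for quantum states, by Schumacher and Westmoreland \cite{sw}. Nakibo\u{g}lu \cite{nakiboglu} extended Kemperman's argument to the classical R\'enyi divergence, and his is the closest earlier proof. Our contribution is to carry it out for non-commuting states, where it reduces to taking the trace of one linear relation between three operators. As far as we know, this has not been done before for the quantum R\'enyi divergence. The passage to Lov\'asz's function in Section~\ref{sec:theta} uses known arguments and is included to make the account complete.

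\section{Classical Channels}

\subsection{Reliability and zero-error capacity}

Consider a memoryless channel $W(y|x)$ with finite alphabets $\mathcal X$ and $\mathcal Y$. Write $P_e^{(n)}(R)$ for the least maximal error probability of a code of length $n$ with at least $e^{nR}$ codewords. The reliability function is
\begin{equation}
E(R)=\limsup_{n\to\infty}-\frac1n\log P_e^{(n)}(R),
\end{equation}
and the zero-error capacity $C_0$ is the supremum of the rates at which $P_e^{(n)}(R)=0$ for some $n$ \cite{shannon}.

The confusability graph $G$ joins two inputs when their output distributions have overlapping supports. Two words are \emph{non-confusable} if in some position they carry distinct, non-adjacent letters. If $M_n$ is the largest number of pairwise non-confusable words of length $n$, then $C_0$ equals the capacity $C(G)=\sup_n\frac1n\log M_n$ of the graph.

An \emph{orthonormal representation} of $G$ assigns a real unit vector $u_x$ to each vertex, with orthogonal vectors on distinct non-adjacent vertices. In logarithmic form, Lov\'asz's bound \cite{lovasz} is $C(G)\le\vartheta$, where
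\begin{equation}
\vartheta=\min_{\{u_x\},\,f}\ \max_x\ \log\frac{1}{|\braket{u_x}{f}|^2}
\label{eq:theta}
\end{equation}
and the \emph{handle} $f$ is a unit vector. The minimum exists by compactness, since $|\mathcal X|+1$ dimensions suffice.

\subsection{Information radii}

The sphere-packing bound is built from Gallager's function
\begin{equation*}
E_0(\rho)=\max_P\Big[-\log\sum_y\Big(\sum_xP(x)W(y|x)^{\frac1{1+\rho}}\Big)^{1+\rho}\Big].
\end{equation*}
For $\rho>0$ and $\alpha=1/(1+\rho)$, Csisz\'ar \cite[Prop.~1]{csiszar} proved that
\begin{equation}
\frac{E_0(\rho)}{\rho}=\min_Q\max_x\frac{1}{\alpha-1}\log\sum_yW(y|x)^\alpha Q(y)^{1-\alpha},
\label{eq:csiszar}
\end{equation}
where $Q$ is a distribution on $\mathcal Y$. Both \eqref{eq:theta} and \eqref{eq:csiszar} ask for a center that is close to all the inputs at once. We will obtain both from one formula, assuming neither \eqref{eq:csiszar} nor Lov\'asz's bound.

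\section{Classical-Quantum Channels}

\subsection{Definitions and the sphere-packing bound}

A classical-quantum channel assigns to each $x$ in a finite set $\mathcal X$ a density operator $S_x$, that is, a positive semidefinite operator of unit trace, on a space of finite dimension $d$. A word produces the tensor product of the states of its letters, and the receiver decodes by a measurement. The quantities $E(R)$ and $C_0$ keep their meaning. States can be told apart without error exactly when their supports are orthogonal. Hence $C_0=C(G)$ again, with $x$ and $x'$ adjacent when $\Tr S_xS_{x'}>0$.

For $\rho\ge0$ and a distribution $P$ on $\mathcal X$, put
\begin{align}
E_0(\rho,P)&=-\log\Tr\Big(\sum_xP(x)S_x^{1/(1+\rho)}\Big)^{1+\rho},\\
E_0(\rho)&=\max_PE_0(\rho,P),\\
E_{sp}(R)&=\sup_{\rho\ge0}\,[E_0(\rho)-\rho R].
\end{align}
The following result gives these functions their meaning. None of our proofs uses it.

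\begin{theorem}[Sphere-packing bound \cite{dalai-tit}]
If $0<\varepsilon<R$, then $E(R)\le E_{sp}(R-\varepsilon)$.
\end{theorem}

\subsection{The quantum R\'enyi radius}

For $\rho>0$ set $R_\rho=E_0(\rho)/\rho$. For $0<\alpha<1$, the R\'enyi divergence between two density operators is
\begin{equation}
D_\alpha(A\|B)=\frac1{\alpha-1}\log\Tr A^\alpha B^{1-\alpha},
\end{equation}
with the value $+\infty$ if the trace vanishes. We need only the familiar fact that it is non-negative, which we prove with the eigenvector overlaps of \cite{nussbaum-szkola}.

\begin{lemma}
\label{lem:amgm}
If $A$ and $B$ are density operators and $0<\alpha<1$, then $\Tr A^\alpha B^{1-\alpha}\le1$.
\end{lemma}
\begin{IEEEproof}
Let $\{\varphi_i\}$ and $\{\psi_j\}$ be orthonormal eigenbases of $A$ and $B$, with eigenvalues $a_i$ and $b_j$. The matrix $w_{ij}=|\braket{\varphi_i}{\psi_j}|^2$ has unit row and column sums, so the arithmetic-geometric mean inequality gives
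\begin{align*}
\Tr A^\alpha B^{1-\alpha}&=\sum_{i,j}w_{ij}\,a_i^\alpha b_j^{1-\alpha}\\
&\le\sum_{i,j}w_{ij}\big(\alpha a_i+(1-\alpha)b_j\big)=1.
\end{align*}
\end{IEEEproof}

Recall also that for $r>0$ the map $A\mapsto A^r$ is continuous on positive semidefinite operators, singular ones included, because $s^r$ is a uniform limit of polynomials on each interval $[0,L]$.

\begin{theorem}[Dalai \cite{dalai-isit}]
\label{th:radius}
For every classical-quantum channel and every $\rho>0$,
\begin{equation}
R_\rho=\min_F\max_xD_\alpha(S_x\|F),\qquad\alpha=\frac1{1+\rho},
\label{eq:radius}
\end{equation}
where $F$ ranges over density operators.
\end{theorem}
\begin{IEEEproof}
For each distribution $P$, define a number $c_P>0$ and a density operator $F_P$ by
\begin{equation}
\sum_xP(x)S_x^\alpha=c_PF_P^\alpha .
\label{eq:mean}
\end{equation}
Raising to the power $1/\alpha$ and taking the trace shows that $c_P=e^{-\alpha E_0(\rho,P)}$. Both $c_P$ and $F_P$ are continuous in $P$. Fix a $P$ that minimizes $c_P$. Then $R_\rho=\frac1{\alpha-1}\log c_P$, and since $\alpha<1$, the claim is that
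\begin{equation}
\max_F\min_x\Tr S_x^\alpha F^{1-\alpha}=c_P .
\label{eq:claim}
\end{equation}

No $F$ does better than $c_P$. Indeed, by \eqref{eq:mean} and Lemma~\ref{lem:amgm},
\begin{equation*}
\sum_xP(x)\Tr S_x^\alpha F^{1-\alpha}=c_P\Tr F_P^\alpha F^{1-\alpha}\le c_P .
\end{equation*}

To see that $F_P$ achieves $c_P$, take any letter $x$, with point mass $\delta_x$, and let $Q=(1-t)P+t\delta_x$ for $0<t<1$. By \eqref{eq:mean},
\begin{equation*}
c_QF_Q^\alpha=(1-t)\,c_PF_P^\alpha+t\,S_x^\alpha .
\end{equation*}
Multiply by $F_Q^{1-\alpha}$ and take the trace. The choice of $P$ and Lemma~\ref{lem:amgm} give
\begin{equation*}
c_P\le c_Q\le(1-t)\,c_P+t\Tr S_x^\alpha F_Q^{1-\alpha}.
\end{equation*}
Hence $\Tr S_x^\alpha F_Q^{1-\alpha}\ge c_P$. Letting $t\to0$, we obtain $\Tr S_x^\alpha F_P^{1-\alpha}\ge c_P$, which proves \eqref{eq:claim}.
\end{IEEEproof}

The proof shows that $F_P$ is an optimal center. If the $S_x$ are diagonal then so is $F_P$, and we recover \eqref{eq:csiszar}. The last inequality of the proof is Holevo's condition \cite{holevo}, the quantum counterpart of \cite[Th.~5.6.5]{gallager}, reached here without differentiation.

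\begin{remark}
Lemma~\ref{lem:amgm} is the statement of Theorem~\ref{th:radius} for a channel with one input, so every proof of the theorem has to establish it. The argument above deduces the general case from this one using only continuity and the compactness of the simplex.
\end{remark}

We now let $\rho\to\infty$, so that $\alpha\to0$. Then $S_x^\alpha$ tends to the projector $S_x^0$ onto the support of $S_x$. Also $F^{1-\alpha}\to F$ uniformly over density operators, because $s^{1-\alpha}\to s$ uniformly on $[0,1]$. The left side of \eqref{eq:claim} therefore converges to $\max_F\min_x\Tr S_x^0F$, which is at least $1/d$, as $F=\mathds 1/d$ shows. Thus
\begin{equation}
R_\infty:=\lim_{\rho\to\infty}R_\rho=\min_F\max_x\log\frac1{\Tr S_x^0F}.
\label{eq:Rinfty}
\end{equation}
The same choice of $F$ in \eqref{eq:radius} gives $R_\rho\le\log d$. Since $E_0(\rho)-\rho R=\rho(R_\rho-R)$, it follows that $E_{sp}(R)$ is finite for $R>R_\infty$ and infinite for $R<R_\infty$.

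\section{From Sphere Packing to the Theta Function}
\label{sec:theta}

Following \cite{dalai-isit}, call a family of non-zero projectors $\{U_x\}$ on a finite-dimensional space a \emph{representation} of $G$ if $U_xU_{x'}=0$ for distinct non-adjacent $x,x'$. Define
\begin{equation}
\vartheta_{sp}=\inf_{\{U_x\},\,F}\ \max_x\ \log\frac1{\Tr U_xF},
\label{eq:thetasp}
\end{equation}
where $F$ is a density operator. The representations are exactly the families $\{S_x^0\}$ of channels whose confusability graph is contained in $G$; in one direction, take $S_x=U_x/\Tr U_x$. By \eqref{eq:Rinfty}, $\vartheta_{sp}$ is the infimum of $R_\infty$ over these channels.

Dalai proved that $C(G)\le\vartheta_{sp}\le\vartheta$, and he reports Schrijver's observation that the second inequality is an equality \cite{dalai-isit}. For the first inequality we use Dalai's version of Lov\'asz's counting argument. For the equality we use the purification argument of Duan and Winter \cite[Sec.~V]{duan-winter}.

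\begin{theorem}
For every graph, $C(G)\le\vartheta_{sp}=\vartheta$.
\end{theorem}
\begin{IEEEproof}
Take a representation $\{U_x\}$ and a density operator $F$ for which $v=\max_x\log(1/\Tr U_xF)$ is finite.

To a word $(x_1,\dots,x_n)$ attach the projector $U_{x_1}\otimes\dots\otimes U_{x_n}$. Its expectation in the state $F^{\otimes n}$ is at least $e^{-nv}$. Pairwise non-confusable words have mutually orthogonal projectors, whose expectations add up to at most $1$. So $M_ne^{-nv}\le1$ and $C(G)\le v$. This proves $C(G)\le\vartheta_{sp}$.

Next, view the operators as a real Euclidean space with scalar product $\braket{A}{B}=\operatorname{Re}\Tr A^\dagger B$, and put
\begin{equation*}
f=F^{1/2},\qquad u_x=\frac{U_xF^{1/2}}{\sqrt{\Tr U_xF}} .
\end{equation*}
These are unit vectors, $u_x$ is orthogonal to $u_{x'}$ whenever $U_xU_{x'}=0$, and $\braket{u_x}{f}^2=\Tr U_xF$. Thus $\vartheta\le v$, which proves $\vartheta\le\vartheta_{sp}$.

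Finally, vectors that are optimal in \eqref{eq:theta} give the choice $U_x=\ket{u_x}\bra{u_x}$, $F=\ket f\bra f$ in \eqref{eq:thetasp}. Hence $\vartheta_{sp}\le\vartheta$.
\end{IEEEproof}

The last step shows that the infimum in \eqref{eq:thetasp} is attained, by a pure-state channel with a pure center. Lov\'asz's bound is therefore the least rate $R_\infty$ among the classical-quantum channels whose confusability graph is contained in $G$.

\end{document}
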